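\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Span}{span}
\newcommand{\E}{\mathbb{E}}

\title{The span of the Jones polynomial of a Turaev genus one link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lowrance and Spyropoulos proved that almost alternating links and links of Turaev genus one have nontrivial Jones polynomial. We show that if such a link is non-split and has crossing number $c$, then the span of its Jones polynomial is at least $c^{1-o(1)}$. The exponent is optimal. It follows that only finitely many of these links share a Jones polynomial, a statement that fails in Turaev genus two. We also bound the twist number linearly in terms of the span.
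\end{abstract}

\maketitle

\section{Introduction}

Following Adams et al.\ \cite{Adams}, a non-alternating link is \emph{almost alternating} if one of its diagrams is a single crossing change away from an alternating diagram. A wider class comes from work of Turaev \cite{Turaev}. If a connected diagram $D$ has $c(D)$ crossings, and its all-$A$ and all-$B$ states have $s_A$ and $s_B$ circles, put
\[g_T(D)=\tfrac12\left(2+c(D)-s_A-s_B\right).\]
The \emph{Turaev genus} of a non-split link is the least value of $g_T(D)$ over its diagrams. It vanishes exactly for alternating links, and it equals one for almost alternating links.

Kauffman \cite{Kauffman}, Murasugi \cite{Murasugi}, and Thistlethwaite \cite{Thistlethwaite} proved that the Jones polynomial of a non-split link $L$ satisfies $\Span V_L(t)\le c(L)$, where $c(L)$ is the crossing number. They also proved that the span equals $c(D)$ when $L$ has a reduced alternating diagram $D$. Qazaqzeh, Chbili, and Lowrance \cite{QCL} showed that the span is $c(L)-1$ exactly when $L$ is adequate and has Turaev genus one.

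For other links of Turaev genus one, many terms can cancel. For example, the Montesinos knot $10_{132}$ has the Jones polynomial of a five-crossing knot. Dasbach and Lowrance \cite{DL} showed that in Turaev genus one at least one extreme coefficient is $\pm1$. Lowrance and Spyropoulos \cite{LS} computed two potential coefficients at each end, and deduced that $V_L(t)$ is never a power of $t$ times the Jones polynomial of an unlink. For a knot this says that the span is positive. When both potential coefficients vanish at one end, their formulas give no bound that grows with $c(L)$. Our main theorem gives such a bound.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. If $L$ is a non-split link that is almost alternating or has Turaev genus one, then
\[\Span V_L(t)\ \ge\ c(L)\exp\left(-C\sqrt{\log c(L)}\right).\]
\end{theorem}

Thus $\log\Span V_L(t)/\log c(L)\to1$ as $c(L)\to\infty$ in this class.

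\begin{corollary}\label{cor:finite}
For each $s$, only finitely many non-split links of Turaev genus at most one have a Jones polynomial of span at most $s$.
\end{corollary}

The bound on the Turaev genus cannot be raised. Kanenobu \cite{Kanenobu} constructed infinitely many knots with the same Jones polynomial, and their standard diagrams have Turaev genus at most two \cite{DVL}. Corollary \ref{cor:finite} shows that all but finitely many knots in such a family have Turaev genus exactly two. A recent preprint of Carmi and Cohen \cite{CC} announces that the Jones polynomial detects the unknot. We do not use that claim, and Kanenobu's knots show that our results are of a different kind.

Say that two crossings lie in the same \emph{twist class} if their edges in a checkerboard graph are parallel or in series, that is, if they form a two-edge cycle or a two-edge cut.

\begin{theorem}\label{thm:twist}
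Let $L$ be as in Theorem \ref{thm:main}, and let $s=\Span V_L(t)$. Then $L$ has a diagram whose crossings consist of at most $C\log(s+2)$ twist classes together with at most $Cs$ other crossings, where $C$ is an absolute constant.
\end{theorem}

After flypes each twist class is a single twist region. Hence, by Lackenby's upper bound \cite{Lackenby}, the volume of a hyperbolic link of Turaev genus one is $O(s)$. Volume bounds from the Jones polynomial were given for alternating links by Dasbach and Lin \cite{DLin}, and for Montesinos links and closed $3$-braids by Stoimenow \cite{Stoimenow}.

We expect that $\Span V_L(t)$ is at least a constant multiple of $c(L)$, but we have not proved this. The loss in Theorem \ref{thm:main} comes only from the few long twist classes in Theorem \ref{thm:twist}. Our constants are very large, and we use the theorem of \cite{LS} to cover the finitely many knots of small crossing number.

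The proof does not locate the last nonzero coefficient. It shows instead that $V_L$ or its derivative is large at $t=-1$, and that a polynomial of small span cannot be so large. The idea is suggested by Mullins's formula \cite{Mullins}, which relates $V_L'(-1)$ to the Casson--Walker invariant of the branched double cover, but our argument is combinatorial.

The paper is arranged as follows. Section \ref{sec:graphs} reduces the problem to graphs with one negative edge. Section \ref{sec:value} proves the estimate at $t=-1$. Section \ref{sec:span} compares that estimate with the sizes of the twist classes and proves Theorems \ref{thm:main} and \ref{thm:twist}. Throughout, $\ll$ and $O(\cdot)$ involve absolute constants.

\section{Checkerboard graphs and the Jones polynomial}\label{sec:graphs}

In this section, we write the Jones polynomial in terms of a signed graph and put that graph in a normal form.

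For a set $B$ of edges of a graph, let $r(B)$ be its rank and let $\nu(B)=|B|-r(B)$. Write $\tau(G)$ for the number of spanning trees of $G$. Let $G=(V,E)$ be a checkerboard graph of a connected diagram $D$, with positive edges $E_+$ and negative edges $E_-$. The Kauffman state associated with $B\subseteq E$ has $|V|-|B|+2\nu(B)$ circles. Therefore
\begin{equation}\label{eq:genus}
g_T(D)=r(E_+)+r(E_-)-r(E).
\end{equation}

Put $Q=-(1-y)^2/y$, and put $x_g=y^{\pm1}$ for $g\in E_\pm$. For any signed graph define
\begin{equation}\label{eq:W}
W_G=\sum_{B\subseteq E}Q^{\nu(B)}\prod_{g\in B}x_g\prod_{g\notin B}(1-x_g),\qquad f_G=(1-y)^{-\nu(E)}W_G.
\end{equation}
With $y=-A^{4}$ and the appropriate convention for signs, the state sum shows that $f_G$ equals the Kauffman bracket of $D$ up to a unit. So $\Span f_G=\Span V_L(t)$, and $y=1$ corresponds to $t=-1$. Note that $f_G$ depends only on the cycle matroid and the signs. Expanding the products in \eqref{eq:W} gives
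\begin{equation}\label{eq:flow}
W_G=\sum_{A\subseteq E}\Phi_A(Q)\prod_{g\in A}x_g,
\end{equation}
where $\Phi_A$ is the flow polynomial of $A$. It is zero if $A$ has a bridge, and otherwise it is monic of degree $\nu(A)$.

For a connected graph $G$, let $J_G$ be the polynomial $f_G$ computed with all edges positive. As in Thistlethwaite's spanning tree expansion \cite{Thistlethwaite},
\begin{equation}\label{eq:J}
J_G=\begin{cases}yJ_{G\setminus g}&\text{if $g$ is a loop},\\ J_{G/g}&\text{if $g$ is a bridge},\\ J_{G\setminus g}+yJ_{G/g}&\text{otherwise}.\end{cases}
\end{equation}
Thus $J_G$ has nonnegative coefficients and degree at most $|E|$, and $J_G(1)=\tau(G)$.

Call a signed graph $G$ \emph{admissible} if it is planar and $2$-connected, it has exactly one negative edge $e=u_1u_2$, and $e$ lies in no cycle of length at most three and in no two-edge cut. For such a graph put $H=G\setminus e$. Deleting and contracting $e$ in \eqref{eq:W} gives
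\begin{equation}\label{eq:F}
F:=yf_G=J_{G/e}-J_H.
\end{equation}
The term of a bridgeless set $A$ in \eqref{eq:flow} begins with $(-1)^{\nu(A)}y^{\chi(A)}$, where $\chi(A)=r(A)-2$ if $e\in A$ and $\chi(A)=r(A)$ otherwise. Since $\chi(A)\ge1$ for $A\ne\emptyset$, the polynomial $f_G$ has constant term $1$. Its degree is therefore its span.

The next proposition combines a move of Lowrance and Spyropoulos \cite{LS} with the passage from Turaev genus one to almost alternating diagrams due to Armond and Lowrance \cite{AL}; see also Kim \cite{Kim}. We give a proof in order to keep track of the number of crossings.

\begin{proposition}\label{prop:normal}
Let $D$ have the fewest crossings among the diagrams of a non-split link $L$ with $g_T\le1$. Suppose that $g_T(D)=1$ and that a checkerboard graph of $D$ is $2$-connected. Then there is an admissible graph $G$ with $\deg f_G=\Span V_L(t)$ whose edges are the crossings of $D$ and at most three new edges. Apart from the new edges, each twist class of $G$ lies in a twist class of $D$.
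\end{proposition}

\begin{proof}
No positive edge is parallel to, or in series with, a negative edge. Otherwise a flype and a Reidemeister 2 move would remove both, and the right side of \eqref{eq:genus} does not increase on passing to a minor. We may replace $D$ by its mirror image at any time.

Suppose first that $E_-=\{e\}$, and that $e=u_1u_2$ lies in both a triangle and a three-edge cut. A cycle and a cut share an even number of edges, so we may write these as $\{e,g_1,g_3\}$ and $\{e,g_1,g_2\}$, with $g_1$ incident to $u_1$. After a flype, the edges at $u_1$ are exactly $e,g_1,g_2$. A Reidemeister 3 move replaces this star by a triangle with two negative edges, one of them parallel to $g_3$. Cancelling that pair leaves a smaller diagram with one negative edge, contrary to minimality. Hence $e$ lies in no triangle of one of the two checkerboard graphs. That graph is admissible, after reversing all signs if necessary.

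Now suppose that $|E_\pm|\ge2$. By \eqref{eq:genus}, the partition $(E_+,E_-)$ is an exact $2$-separation. So the cycle matroid is the $2$-sum, along a new edge $e_0$, of $2$-connected planar graphs $G_\pm$ with edge sets $E_\pm\cup\{e_0\}$ \cite[Section 8.3]{Oxley}. The edge $e_0$ cannot have both a parallel partner and a series partner in the same graph $G_\pm$. By the first paragraph, it cannot have partners of the same kind in both graphs. After exchanging the signs if necessary, $e_0$ therefore has no parallel partner in $G_+$ or in the dual graph $G_-^*$.

Regard $G_+\setminus e_0$ and $G_-^*\setminus e_0$ as positive two-terminal graphs. Add one positive edge in series to each, and join the two results in parallel with each other and with a negative edge $e$. The resulting graph $G$ is admissible. The three new crossings form the braid $\sigma_1\sigma_2\sigma_1$ on three ends of the tangle of $G_-^*\setminus e_0$. Undoing this half twist turns the tangle over about a diagonal, which replaces its graph by the dual graph with negative signs. We recover the original signed matroid, so $f_G$ has the required span. The assertion about twist classes follows from the construction.
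\end{proof}

\section{The Jones polynomial at $t=-1$}\label{sec:value}

In this section, we show that the two terms in \eqref{eq:F} cannot nearly cancel to first order at $y=1$.

\begin{theorem}\label{thm:value}
If $G$ is admissible with $c$ edges and $c$ is sufficiently large, then
\[|F(1)|+|F'(1)|\ge c^{-145}\,\tau(G).\]
\end{theorem}

We compute $F'(1)$ using Gioan's reversal classes of orientations \cite{Gioan}, in the lattice form of Backman, Baker, and Yuen \cite{BBY}. Let $\Gamma$ be a connected graph, and regard its orientations as vectors with entries $\pm1$. The integer flows $\mathcal F(\Gamma)$ and the integer cuts $\mathcal C(\Gamma)$ are orthogonal lattices whose sum has index $\tau(\Gamma)$. Orientations $O,O'$ are \emph{equivalent} if $O-O'=2(z+b)$ with $z\in\mathcal F(\Gamma)$ and $b\in\mathcal C(\Gamma)$.

In that case $\langle O-O',z\rangle=2|z|^2$. This forces $z$ to have entries $0,\pm1$ and, on its support, to agree with $O$ and disagree with $O'$. The same holds for $b$. So $O'$ is obtained from $O$ by reversing disjoint directed cycles and directed cuts. The squared length of the projection of $O$ to the flow space thus depends only on the class of $O$. Let $M(\Gamma)$ be the sum of these squared lengths over all classes. Gioan proved that there are exactly $\tau(\Gamma)$ classes, so they correspond to all the cosets of $\mathcal F(\Gamma)+\mathcal C(\Gamma)$.

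For the moment let $G$ be any connected graph, let $e=u_1u_2$ be neither a loop nor a bridge, and let $H=G\setminus e$. Put
\[p=\tau(H),\qquad q=\tau(G/e),\qquad \kappa=p/q.\]
Let $i$ be the electrical current in $H$ when $u_1$ and $u_2$ have potentials $0$ and $1$, directed toward higher potential. Then the total current and $|i|^2$ both equal $\kappa$.

A \emph{configuration} is an orientation $O$ of $H$ modulo $2(\mathcal F(H)+\mathcal C(G/e))$. The following are functions of the configuration: $X=\frac12\langle O,i\rangle$, the squared length $N$ of the projection of $O$ to the flow space of $H$, and the corresponding squared length $N^*=N+4X^2/\kappa$ for $G/e$.

Adding $e$ with a fixed direction is a bijection from configurations to classes of $G$. It is injective by the description of equivalence above, and surjective because $e$ always lies in a directed cycle or a directed cut. Comparing the bijections for the two directions of $e$ gives a permutation of the configurations, whose moves we call \emph{steps}. They are of two kinds.
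\begin{itemize}
\item If $O$ has a directed path from $u_2$ to $u_1$, a \emph{path step} reverses it. This increases $X$ by $1$ and preserves $N^*$.
\item Otherwise a \emph{cut step} reverses a cut directed from the side of $u_1$ to the side of $u_2$. This decreases $X$ by $\kappa$ and preserves $N$.
\end{itemize}
The configurations in a class of $H$ form a maximal run joined by cut steps. So the initial configurations of the path steps represent each class of $H$ once. Likewise the initial configurations of the cut steps represent each class of $G/e$ once. In particular there are $p$ path steps and $q$ cut steps.

Let $\xi$ be the average of the values of $X$ at the two ends of a step. A path step lowers $N$ by $8\xi/\kappa$, and a cut step lowers $N^*$ by $8\xi$. The increments of any function of the configuration sum to zero over all steps. Hence $\sum_{\rm path}\xi=\sum_{\rm cut}\xi=0$. Put
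\[U=\sum_{\rm path}\xi^2,\qquad U^*=\sum_{\rm cut}\xi^2,\qquad N_0=\sum_{\rm cut}N.\]
Summing the increments of $X^3$ and of $NX$, and summing $N^*$ over the initial configurations of cut steps, we obtain
\begin{equation}\label{eq:moments}
\begin{gathered}
U=\kappa U^*+\tfrac1{12}\kappa(\kappa^2-1)q,\qquad M(H)=\kappa N_0+8U/\kappa,\\
M(G/e)=N_0+4U^*/\kappa+\kappa q.
\end{gathered}
\end{equation}

For planar graphs, the next lemma is a combinatorial counterpart of the relation between $V_L'(-1)$ and Heegaard Floer correction terms that comes from \cite{Mullins,Rustamov,OS}; compare \cite{GW}.

\begin{lemma}\label{lem:derivative}
Every connected graph $G$ satisfies $J_G'(1)=\frac32M(G)-\frac12\nu(G)\tau(G)$.
\end{lemma}

\begin{proof}
Use induction and \eqref{eq:J}. A bridge changes neither side, and a loop adds $\tau(G)$ to both. Otherwise take $e$ as above, directed from $u_1$ to $u_2$. The flow space of $G$ is the orthogonal sum of that of $H$ and the line spanned by $i-\kappa e$. Summing over all configurations, which we sort by the type of the next step, gives
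\[M(G)=\sum\left(N+\frac{(2X-\kappa)^2}{\kappa+\kappa^2}\right)=M(H)+N_0+\frac{4(U+U^*)}{\kappa+\kappa^2}+(1+\kappa)q.\]
By \eqref{eq:moments}, this equals $M(H)+M(G/e)+(p+2q)/3$. So the right side of the lemma exceeds the sum of its values for $H$ and $G/e$ by $\frac12(p+2q)-\frac12p=q$. By \eqref{eq:J}, the left side does too.
\end{proof}

From now on $G$ is admissible with $c$ edges. Put $\eta=|\kappa-1|$, and assume $\eta\le1/50$. Since $N$, $N^*$, and $\xi^2$ are at most $c$, Lemma \ref{lem:derivative} and \eqref{eq:moments} give
\begin{equation}\label{eq:Fprime}
F'(1)=q-6U^*+O(c\eta q).
\end{equation}

Let $k$ be the least common denominator of the currents $i_g$. Then $\kappa\in\frac1k\mathbb Z$. Let $\E$ denote the average over cut steps, and write $\xi=j+u$ with $j\in\mathbb Z$ and $0\le u<1$. Modulo $1$, the function $X$ is an affine character on the classes of $G/e$. So $u$ is uniformly distributed on a coset of $\frac1k\mathbb Z/\mathbb Z$. If $\psi$ has period $1$ and $\|\psi\|$ is the sum of its supremum norm and its variation over a period, then
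\begin{equation}\label{eq:equi}
\E\,\psi(\xi)=\int_0^1\psi+O(\|\psi\|/k),\qquad \E\,\xi\psi(\xi)=O(c\eta\|\psi\|).
\end{equation}
For the second estimate, sum the increments of $N^*\psi(X-\kappa/2)$. They vanish on path steps. On a cut step the increment is $-8\xi\psi(\xi)+O(c\,|\psi(\xi-\kappa)-\psi(\xi)|)$, and $\E|\psi(\xi-\kappa)-\psi(\xi)|\le\eta\|\psi\|$.

Put $\varepsilon=\E\,j(j+1)\ge0$. Since $\xi^2=j(j+1)+\xi(2u-1)+u(1-u)$, equations \eqref{eq:Fprime} and \eqref{eq:equi} give
\begin{equation}\label{eq:key}
F'(1)/q=1-6\,\E\,u(1-u)-6\varepsilon+O(c\eta).
\end{equation}
We therefore need a lower bound on $\varepsilon$.

Call a configuration \emph{high} if $X\ge1+\kappa/2$. Assign each high configuration to the first cut step that follows it. That step has $j\ge1$ and receives at most $j$ high configurations. So there are at most $\varepsilon q$ high configurations.

We produce high configurations by reversing \emph{backward} edges, meaning edges oriented against a nonzero current. If $\sigma=\sum_g|i_g|$, then
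\begin{equation}\label{eq:back}
X=\frac\sigma2-\sum_{g\text{ backward}}|i_g|.
\end{equation}
Changing a given edge from backward to forward is a translation by a fixed vector, so it takes distinct configurations to distinct configurations.

By Brooks, Smith, Stone, and Tutte \cite{BSST}, the current determines a tiling of a rectangle of height $1$ and width $\kappa$, with one square tile of side $|i_g|$ for each edge carrying current. The tiles met by a generic vertical line form a path from $u_1$ to $u_2$ in $H$. Since $G$ is admissible, there are at least three of them. Call the line \emph{short} if there are exactly three, and \emph{long} otherwise. The integral of the number of tiles met is $\sigma$. Hence the long lines have total width at most $\sigma-3\kappa$, and they contribute at most $4(\sigma-3\kappa)$ to this integral.

Let $\beta$ be the largest side of a tile. Then $\beta<\kappa$, because $e$ lies in no two-edge cut. The tiles beside a largest tile have side at most $\kappa-\beta$, so a line missing that tile meets at least $\beta/(\kappa-\beta)$ tiles. Therefore
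\begin{equation}\label{eq:strip}
\sigma\ge3\beta+\beta=4\beta.
\end{equation}

\begin{lemma}\label{lem:pairs}
Suppose that $\lambda\le1/12$ and $\beta+\lambda<7/8$. Then the edges whose tiles have side at most $\lambda$ and meet a short line lie in at most eight parallel classes.
\end{lemma}

\begin{proof}
On such a line the other two tiles have sides greater than $1/8$, with sum at least $1-\lambda$. This pair determines the endpoints of the third edge, so it suffices to count pairs. Any two tiles have sides with sum at most $d=\max(1,\kappa)$.

If $\beta>d-(1-\lambda)/2$, then every pair contains the largest tile. Its partners have disjoint horizontal projections. Otherwise one vertical line would meet it and two partners, of total side greater than $1-\lambda+1/8>1$. So there are fewer than $8\kappa<9$ partners.

In the remaining case, each tile of each pair has side at least $\frac32(1-\lambda)-d>d/3$. There are at most four such tiles, and hence at most six pairs.
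\end{proof}

The case $\kappa=1$, in which the determinant vanishes, needs a sharper count. In this case scale the tiling by $k$, so that the sides $s_g$ are integers. Since $\sum s_g^2=k^2$ and $\sum s_g\ge3k$, we can write $\sum s_g=3k+2m-2$ with an integer $m\ge1$. Let $\mu_\ell$ be the number of parallel classes that contain a set of tiles whose sides add up to $\ell$.

\begin{lemma}\label{lem:count}
If $\kappa=1$, then $\mu_1\le12m-1$, and $\ell\mu_\ell\le24m-1$ for $2\le\ell\le m$.
\end{lemma}

\begin{proof}
Fix $\ell\le m$, and call a tile small if its side is at most $\ell$. Then $\ell\mu_\ell$ is at most the sum of the sides of the small tiles. Divide the square into $k$ unit columns, and let $b=k\beta$. By \eqref{eq:strip}, $4b\le3k+2m-2$.

Suppose that some short column contains two small tiles. If $\ell=1$, its third tile has side $k-2$, so all other tiles have side $1$ or $2$. Their numbers $n_1,n_2$ satisfy $n_1+2n_2=2k+2m$ and $n_1+4n_2=4k-4$. Hence $\mu_1\le n_1+1=4m+5\le12m-1$. If $\ell\ge2$, then $b\ge k-2m$, and so $k\le10m-2$. Either $b\le m$, in which case $k\le3m$ and $\sum s_g<11m$, or the largest tile is not small and
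\[\ell\mu_\ell\le\textstyle\sum s_g-b\le2k+4m-2<24m.\]

Now suppose that every short column contains at most one small tile. The long columns contribute at most $8m-8$ to $\sum s_g$, so $\ell\mu_\ell\le8m-8+k$. This suffices if $\ell=1$ and $k\le4m+7$, or if $\ell\ge2$ and $k\le16m+7$. For larger $k$ we have $\ell\le k/12$ and $b+\ell<7k/8$. By Lemma \ref{lem:pairs}, all but eight of the classes counted by $\mu_\ell$ then lie entirely in long columns. Thus $\ell\mu_\ell\le8m-8+8\ell$, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:value}]
If $|\kappa-1|>c^{-48}$, then $|F(1)|=|p-q|\ge\frac13c^{-48}\tau(G)$. So assume $\eta\le c^{-48}$, which gives $q\ge\tau(G)/3$.

\emph{Case 1: $k\ge c^{48}$.} By \eqref{eq:equi} and \eqref{eq:key}, $F'(1)/q=-6\varepsilon+O(c^{-47})$. It suffices to show that $\varepsilon>c^{-46}$, so suppose otherwise. The indicator of $j=0$ differs from $1+j=1+\xi-u$ by at most $j(j+1)$. Hence, by \eqref{eq:equi}, for $c^{-22}\le\alpha\le1/2$ the proportion of cut steps with $1-2\alpha\le\xi<1-\alpha$ is
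\begin{equation}\label{eq:edge}
\int_{1-2\alpha}^{1-\alpha}(1-u)\,du+O(c^{-46})\ \ge\ \alpha^2.
\end{equation}

Take $\alpha=c^{-22}$, and choose an orientation representing the initial configuration of each such step. If it has a backward edge of current at least $2\alpha$, reversing that edge gives a high configuration. At most $c\varepsilon q<\alpha^2q$ of the chosen orientations can have such an edge, so one of them has none. By \eqref{eq:back}, $\sigma/2\le1+\kappa/2+2c\alpha$, and therefore $\sigma-3\kappa\le5c^{-21}$. By \eqref{eq:strip}, Lemma \ref{lem:pairs} applies with $\lambda=1/12$.

Now apply \eqref{eq:edge} to each of $\alpha=c^{-2},c^{-4},\dots,c^{-18}$. By \eqref{eq:back}, some orientation has total backward current between $\alpha/2$ and $3\alpha$. So some tile has side between $\alpha/(2c)$ and $3\alpha$. These nine sides are distinct and exceed $\sigma-3\kappa$, so all nine tiles meet short lines. Parallel edges carry equal currents, and this contradicts Lemma \ref{lem:pairs}.

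\emph{Case 2: $k<c^{48}$.} Then $\kappa=1$, because $\kappa\in\frac1k\mathbb Z$. Define the \emph{level} of a configuration to be $k(X-3/2)+1$. By \eqref{eq:back}, it equals $m$ minus the sum of the sides $s_g$ of the backward edges. The high configurations are those of positive level. Also $\xi\in\frac1k\mathbb Z$, so \eqref{eq:key} becomes
\begin{equation}\label{eq:exact}
F'(1)=q/k^2-6\varepsilon q.
\end{equation}
Let $a_\ell$ be the number of configurations of level $\ell$, and let $\Lambda=a_1+2\sum_{\ell\ge2}a_\ell$. We prove three inequalities.

First, $\varepsilon q\ge2\Lambda$. Reversing every edge pairs the cut steps with opposite values of $\xi$. A pair with $\xi\ge1$ and $\lfloor\xi\rfloor=j$ contributes $2j^2$ to $\varepsilon q$ if $\xi$ is an integer, and $2j(j+1)$ otherwise. The high configurations assigned to its positive member contribute at most $2j-1$ and $2j$, respectively, to $\Lambda$.

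Second, consider the $q/k$ cut steps with $u=1-1/k$. By \eqref{eq:equi}, their values of $\xi$ sum to zero, so their values of $1+j$ sum to $q/k^2$. Those with $j=0$ start at level $0$, and those with $j\ge1$ start at level at least $k$. Hence $a_0\ge q/k^2-\varepsilon q$, and $a_0\ge q/k^2$ if $m<k$.

Third, choose a representative of each configuration of level $0$. The sides of its backward edges add up to $m$. If those in one parallel class add up to $\ell$, reversing them gives a configuration of level $\ell$. That configuration, together with the parallel class, determines the original one. Hence
\[ma_0\le\sum_{\ell=1}^m\ell\mu_\ell a_\ell.\]

If $m\ge k$, then $\ell\mu_\ell\le\sum s_g<5m$, so $a_0\le5\Lambda$. The first two inequalities then give $\varepsilon\ge2/(7k^2)$. If $m<k$, Lemma \ref{lem:count} gives $ma_0\le(12m-\frac12)\Lambda$, so $6\varepsilon\ge(1+\frac1{24m})/k^2$. In both cases \eqref{eq:exact} gives $F'(1)\le-q/(24k^3)$, which proves the theorem.
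\end{proof}

\section{Lower bounds on the span}\label{sec:span}

In this section, we bound the sizes of the twist classes in terms of the span. In a $2$-connected graph with at least three edges, the twist classes partition the edges. Each is a parallel class, a series class, or a single edge. Write $[n]=1+y+\dots+y^{n-1}$.

\begin{lemma}\label{lem:growth}
Let $G$ be a $2$-connected planar graph with at least three edges, whose twist classes have sizes $n_1,n_2,\dots$. If $T\ge2$ and $\rho=e^{-1/T}$, then
\[\sum_j\log(1+n_j/T)\ll\log\frac{J_G(1)}{J_G(\rho)}.\]
\end{lemma}

\begin{proof}
We use the fact that a simple planar graph is a union of three forests.

Apply this fact to the simplification of the dual graph. It divides the series classes of size at least two into three families, such that deleting one edge from each class in a family leaves $G$ connected. For such a class of size $n$, equation \eqref{eq:J} gives $J_G=[n]J_{G'}+y^nJ_{G''}$. Here $G'$ is obtained by deleting one edge of the class and contracting the rest, and $G''$ by contracting the whole class. If the class is a cycle, then instead $J_G=([n-1]+y^n)J_{G''}$. At $y=\rho$ we have $y^n\le[n]/n$. Expanding the classes of one family in turn therefore gives
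\[J_G(\rho)/J_G(1)\le\prod_j[n_j]_{y=\rho}/n_j,\]
where the product is over that family. Since $\log(n/[n]_{y=\rho})\gg\log(1+n/T)$ for $n\ge2$, this bounds the contribution of the series classes.

Now regard the parallel classes $\pi$, including those of size one, as the edges of a simple graph, and fix a spanning tree $Y_0$ of that graph. Let $\mathcal P$ consist of all these classes except the single edges in $Y_0$. Put $w_\pi=y$ if $\pi$ is a single edge outside $Y_0$, and $w_\pi=[\,|\pi|\,]$ otherwise. Expand $J_G$ by \eqref{eq:J}, one class at a time, starting with the classes outside $Y_0$. A single edge outside $Y_0$ is never a bridge when it is reached. So for $0<y\le1$,
\[J_G(y)\le\Theta(y):=\sum_Y\prod_{\pi\in Y}w_\pi,\]
where $Y$ runs over spanning trees, and equality holds at $y=1$.

For $\pi\in\mathcal P$ and $\rho\le y\le1$, both $w_\pi$ and $yw_\pi'/w_\pi$ are comparable to $\min(|\pi|,1/(1-y))$. Orient the simple graph with out-degrees at most three, and let $d_\pi$ be the total weight of the edges at the tail of $\pi$. The probability that the weighted random spanning tree contains $\pi$ is $w_\pi$ times an effective resistance, and so it is at least $w_\pi/d_\pi$. By the Cauchy--Schwarz inequality,
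\[\frac{y\Theta'}{\Theta}\gg\sum_{\mathcal P}\frac{w_\pi^2}{d_\pi}\ge\Big(\sum_{\mathcal P}w_\pi\Big)^2\Big/\sum_{\mathcal P}d_\pi.\]
Let $V_0$ be the set of vertices that meet a class in $\mathcal P$. It has at most $2|\mathcal P|$ elements and contains every leaf of $Y_0$. Hence the degrees in $Y_0$ of the vertices of $V_0$ add up to at most $3|V_0|$. It follows that $\sum_{\mathcal P}d_\pi\ll\sum_{\mathcal P}w_\pi$, so $y\Theta'/\Theta\gg\sum_{\mathcal P}w_\pi$. Integrating from $\rho$ to $1$ bounds $\sum_{\mathcal P}\log(1+|\pi|/T)$ as required.

It remains to count the edges of $Y_0$ that are twist classes by themselves. The set $V_0$ and the branch vertices cut $Y_0$ into $O(|\mathcal P|)$ paths whose interior vertices have degree two in $G$. Each remaining edge is one of these paths, so their contribution is absorbed by that of $\mathcal P$.
\end{proof}

Lemma \ref{lem:growth} says little about a few very long classes. The next two lemmas deal with those.

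\begin{lemma}\label{lem:lowest}
Let $\Gamma$ be a loopless signed graph whose only negative edge $e$ lies in no cycle of length at most three. Let $g$ be a positive edge that lies in a cycle and has no parallel edge. Then $W_\Gamma-W_{\Gamma\setminus g}$ is nonzero, and its lowest coefficient is negative.
\end{lemma}

\begin{proof}
The difference is the part of \eqref{eq:flow} with $g\in A$. Call a bridgeless set $A\ni g$ \emph{minimal} if $\chi(A)$ is as small as possible. We show that the sum of $(-1)^{\nu(A)}$ over the minimal sets is negative.

A block containing $e$ has rank at least three, so minimal sets are $2$-connected. The nonempty subsets of a parallel class together contribute the same as a single edge, so we may assume that $\Gamma$ is simple. A minimal set that avoids $e$ is a cycle, since otherwise it would contain a shorter cycle through $g$. Each such cycle contributes $-1$.

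A minimal set that contains $e$ contains a cycle $Z$ through $e$ and $g$. This cycle is minimal and has the same vertices. Group these minimal sets by their vertex sets. Let $z_1,\dots,z_6$ be consecutive vertices of $Z$, with $e=z_3z_4$. By minimality, any chord of $Z$ cuts off a $4$-cycle that contains $e$ and avoids $g$. So the only possible chords are $z_1z_4$, $z_2z_5$, and $z_3z_6$. The first and last cannot both occur, since they would give a shorter cycle through $e$ and $g$.

With no chord, the vertex set contributes $-1$. With one chord it contributes $-1+1=0$, and the chord gives a minimal cycle that avoids $e$.

With two chords, say $z_1z_4$ and $z_2z_5$, the induced graph is a subdivision of $K_4$ with $e$ and $g$ on opposite edges. Its contribution is $-2+4-1=1$. In this case there are two minimal cycles that avoid $e$, passing through $z_1z_2z_5$ and through $z_1z_4z_5$. The first misses both endpoints of $e$, and its vertices together with those endpoints recover the vertex set. So each contribution $+1$ is cancelled by a different cycle of the first kind. Cycles of the second kind contain an endpoint of $e$ and are left over. In every case the total is negative.
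\end{proof}

\begin{lemma}\label{lem:gap}
Let $G$ be admissible, and let $s=\deg f_G$. Let $\mathcal L$ be a nonempty set of twist classes, each with at least $n\ge2$ edges. Let $G_0$ be obtained by reducing each of them to one edge, and suppose that $G_0$ has $b$ edges. Then $n\ll s+b$.
\end{lemma}

\begin{proof}
The edge $e$ lies in none of these classes. Put $z_j=y^{n_j}$ for a class of size $n_j$. By \eqref{eq:flow}, a series class acts as a single edge with $x_g=z_j$. In \eqref{eq:W}, a parallel class acts as a single edge with weight $(1-y)^{n_j}(z_j-1)/Q$ when it is in $B$ and weight $(1-y)^{n_j}$ when it is not. Consequently
\[(1-y)^{\nu(G_0)+|\mathcal L|}f_G=\sum_{I\subseteq\mathcal L}P_I(y)\prod_{j\in I}z_j,\]
where the $P_I$ are Laurent polynomials with exponents $O(b)$. Let $R$ be the sum of the terms with $I\ne\emptyset$. Its exponents are at least $n-O(b)$. By the displayed equation, they are also at most $s+O(b)$. So it suffices to show that $R\ne0$.

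At $\omega=e^{\pi i/3}$ we have $Q=1$, and the sum over $B$ factors over the edges. Treating the $z_j$ as variables, it becomes a nonzero multiple of the product of the $z_j$ over the parallel classes in $\mathcal L$. Thus $P_I(\omega)\ne0$ exactly when $I$ is the set of parallel classes in $\mathcal L$. If this set is nonempty, then $R(\omega)\neq0$.

Otherwise $R=(1-y)^{|\mathcal L|}(W_G-W_{G'})$, where $G'$ is obtained by deleting one edge from each class. Delete these edges one at a time. Deleting a bridge does not change $W$. By Lemma \ref{lem:lowest}, every other deletion, including the first, contributes a difference with negative lowest coefficient. Hence $R\ne0$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $G$ be admissible with $c$ edges, where $c$ is large, and put $S=\deg f_G+2\le c$. The polynomial $F$ has degree less than $S$. For $T\ge2$ and $\rho=e^{-1/T}$, equations \eqref{eq:J} and \eqref{eq:F} give $|F|\le2J_G(\rho)$ on the circle $|y|=\rho$. The maximum principle then gives $|F|\le2e^{S/T}J_G(\rho)$ on the unit circle. By Bernstein's inequality and Theorem \ref{thm:value},
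\[c^{-145}J_G(1)\le|F(1)|+|F'(1)|\le2Se^{S/T}J_G(\rho).\]
By Lemma \ref{lem:growth}, the sizes $n_j$ of the twist classes therefore satisfy
\begin{equation}\label{eq:classes}
\sum_j\log(1+n_j/T)\ll S/T+\log c.
\end{equation}

Take $T=S$. For some absolute $K\ge1$, at most $K\log c$ classes have size greater than $S$, and the other classes have at most $KS\log c$ edges in total. Let $m_1\le\dots\le m_h$ be the sizes greater than $S$, and put
\[B_0=3KS\log c,\qquad B_l=B_0+m_1+\dots+m_l.\]
Then $B_h\ge c$. Lemma \ref{lem:gap}, applied to the classes of sizes $m_l,\dots,m_h$, gives $B_l\le K'B_{l-1}$ for an absolute $K'>1$.

Let $x=\log(c/B_0)$, and suppose that $x\ge2$. At least $x/(2\log K')$ indices $l$ satisfy $B_l\ge B_0e^{x/2}$. For each of them,
\[m_l\ge\frac{B_l-B_0}{K\log c}\ge Se^{x/2}.\]
Now \eqref{eq:classes} with $T=S$ gives $x^2\ll\log c$. So, whether or not $x\ge2$, we have $c\le S\exp(O(\sqrt{\log c}))$. Hence $\log c\ll\log S$, and
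\begin{equation}\label{eq:final}
c\le S\exp\left(O(\sqrt{\log S})\right).
\end{equation}
After enlarging the constant, \eqref{eq:final} holds for small $c$ as well.

Let $L$ be as in the theorem, put $s=\Span V_L(t)$, and let $D$ have the fewest crossings among the diagrams of $L$ with $g_T\le1$. The blocks of its checkerboard graph express $D$ as a connected sum. By \eqref{eq:genus}, exactly one summand has Turaev genus one, and by minimality Proposition \ref{prop:normal} applies to it. The other summands are reduced alternating diagrams, each with as many crossings as its span. Spans add under connected sum, so \eqref{eq:final} gives
\[c(L)\le c(D)\le(s+2)\exp\left(O(\sqrt{\log(s+2)})\right).\]
Finally, $s\le c(L)$, and $s\ge1$. For knots the latter is \cite[Theorem 1.1]{LS}. For links of several components it holds because $|V_L(1)|\ge2$ while $|V_L(e^{2\pi i/3})|=1$. The theorem follows.
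\end{proof}

Corollary \ref{cor:finite} is immediate, since only finitely many non-split links have a given crossing number.

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Use the diagram $D$ above, and apply \eqref{eq:classes} to its admissible graph with $T=\max(2,S/\log c)$. The classes of size at most $T$ contain $O(S+\log c)$ edges, and there are $O(\log c)$ larger classes. We have $\log c\ll\log S$ and $S\le s+2\le3s$. By Proposition \ref{prop:normal}, the crossings in each larger class lie in one twist class of $D$. The alternating summands contribute at most $s$ further crossings.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Adams} C. Adams et al., \emph{Almost alternating links}, Topology Appl. 46 (1992), 151--165.
\bibitem{AL} C. Armond and A. Lowrance, \emph{Turaev genus and alternating decompositions}, Algebr. Geom. Topol. 17 (2017), 793--830.
\bibitem{BBY} S. Backman, M. Baker, and C. H. Yuen, \emph{Geometric bijections for regular matroids, zonotopes, and Ehrhart theory}, Forum Math. Sigma 7 (2019).
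\bibitem{BSST} R. Brooks, C. Smith, A. Stone, and W. Tutte, \emph{The dissection of rectangles into squares}, Duke Math. J. 7 (1940), 312--340.
\bibitem{CC} A. Carmi and E. Cohen, \emph{On trivial Jones--Vassiliev polynomials}, arXiv:2606.22410.
\bibitem{DLin} O. Dasbach and X.-S. Lin, \emph{A volumish theorem for the Jones polynomial of alternating knots}, Pacific J. Math. 231 (2007), 279--291.
\bibitem{DL} O. Dasbach and A. Lowrance, \emph{Invariants for Turaev genus one links}, arXiv:1604.03501.
\bibitem{DVL} \'A. Del Valle V\'ilchez and A. Lowrance, \emph{On the arc index and Turaev genus of a link}, arXiv:2509.21274.
\bibitem{Gioan} E. Gioan, \emph{Enumerating degree sequences in digraphs and a cycle--cocycle reversing system}, European J. Combin. 28 (2007), 1351--1366.
\bibitem{GW} J. Greene and L. Watson, \emph{Turaev torsion, definite 4-manifolds, and quasi-alternating knots}, arXiv:1106.5559.
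\bibitem{Kanenobu} T. Kanenobu, \emph{Infinitely many knots with the same polynomial invariant}, Proc. Amer. Math. Soc. 97 (1986), 158--162.
\bibitem{Kauffman} L. Kauffman, \emph{State models and the Jones polynomial}, Topology 26 (1987), 395--407.
\bibitem{Kim} S. Kim, \emph{Link diagrams with low Turaev genus}, Proc. Amer. Math. Soc. 146 (2018), 875--890.
\bibitem{Lackenby} M. Lackenby, \emph{The volume of hyperbolic alternating link complements}, with an appendix by I. Agol and D. Thurston, Proc. London Math. Soc. 88 (2004), 204--224.
\bibitem{LS} A. Lowrance and D. Spyropoulos, \emph{The Jones polynomial of an almost alternating link}, New York J. Math. 23 (2017), 1611--1639.
\bibitem{Mullins} D. Mullins, \emph{The generalized Casson invariant for 2-fold branched covers of $S^3$ and the Jones polynomial}, Topology 32 (1993), 419--438.
\bibitem{Murasugi} K. Murasugi, \emph{Jones polynomials and classical conjectures in knot theory}, Topology 26 (1987), 187--194.
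\bibitem{Oxley} J. Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.
\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005), 1--33.
\bibitem{QCL} K. Qazaqzeh, N. Chbili, and A. Lowrance, \emph{A characterization of adequate Turaev genus one links}, arXiv:2507.18855.
\bibitem{Rustamov} R. Rustamov, \emph{Surgery formula for the renormalized Euler characteristic of Heegaard Floer homology}, preprint, 2004.
\bibitem{Stoimenow} A. Stoimenow, \emph{Coefficients and non-triviality of the Jones polynomial}, J. Reine Angew. Math. 657 (2011), 1--55.
\bibitem{Thistlethwaite} M. Thistlethwaite, \emph{A spanning tree expansion of the Jones polynomial}, Topology 26 (1987), 297--309.
\bibitem{Turaev} V. Turaev, \emph{A simple proof of the Murasugi and Kauffman theorems on alternating links}, Enseign. Math. 33 (1987), 203--225.
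\end{thebibliography}

\end{document}
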